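\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand\Ex{\medskip\noindent{\em Example. }}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cC{{\mathcal C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cE{{\mathcal E}}
\newcommand\g{{\mathfrak g}}
\DeclareMathOperator\mdeg{mdeg}
\DeclareMathOperator\CC{CC}
\DeclareMathOperator\Eu{Eu}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Quot{Quot}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Bun{Bun}
\DeclareMathOperator\ord{ord}

\begin{document}

\title{Multiplicities in the global nilpotent cone of rank four}
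\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero fibre of the Hitchin map, or {\bf global nilpotent cone}, is a
non-reduced Lagrangian with many components. Hausel and Hitchin expressed the
multiplicity of a {\em very stable} component as a ratio of torus weights. For
the other, {\em wobbly}, components this ratio need not even be an integer.

We determine the multiplicities of all components in rank four, in every degree
and every genus $g\ge2$. In every rank $n\ge4$ we also determine those of the
components of constant Jordan type $(n-2,1,1)$.

The proof degenerates the nilpotent cone to a normal cone, on which a larger
torus acts. The ratio of weights and the true multiplicity become two
specializations of one multidegree. Their difference is a Chern class integral,
whose integrand we compute on Hilbert schemes of the plane.
\end{abstract}

\maketitle
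{\small\tableofcontents}

\section{Introduction}

Our subject is the scheme structure of the global nilpotent cone at the generic
points of its components. We describe these components in
\S\ref{ssec:cone}--\ref{ssec:comps}, review the multiplicities already known in
\S\ref{ssec:known}, and state the new ones in \S\ref{ssec:summary}.

\subsection{The global nilpotent cone}\label{ssec:cone}
Let $X$ be a smooth connected complex projective curve of genus $g\ge2$, with
canonical bundle $K$, and put
\[ \gamma:=g-1. \]
We often omit the sign $\otimes$. A {\bf Higgs bundle} is a rank $n$ vector
bundle $E$ with a map $\Phi:E\to EK$. We take $\Phi$ traceless and $E$ up to
twisting by line bundles, so that Higgs bundles form the stack
$T^*\Bun_{PGL_n}$. The characteristic polynomial defines the {\bf Hitchin map} to
$\bigoplus_{r=2}^nH^0(K^r)$, where $h^0(K^r)=(2r-1)\gamma$. Its scheme-theoretic
zero fibre is the {\bf global nilpotent cone} $\cN$, which is Lagrangian
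\cite{La}. The problem is to find the coefficients in
\[ [\cN]=\sum_\Lambda m_\Lambda[\Lambda], \]
where $\Lambda$ runs over the irreducible components. Multiplicities are
preserved by smooth morphisms, so the same numbers occur for $GL_n$, for fixed
determinant, and in the moduli spaces of stable Higgs bundles.

\subsection{Its components}\label{ssec:comps}
Suppose that $\Phi$ is nilpotent, of Jordan type $\lambda$ at the generic point
of $X$. The Jacobson--Morozov filtration there extends to a filtration by
subbundles. The associated graded is a bundle $\bigoplus E_i$ with maps
$E_i\to E_{i+2}K$, which we call a {\bf chain} of type $\lambda$. Let $\g_i$ be
its bundle of traceless endomorphisms of degree $i$.

Chains and filtered objects both form smooth stacks, because their deformation
complexes $\g_0\to\g_2K$ and $\g_{\ge0}\to\g_{\ge2}K$ are generically surjective.
By Serre duality the second stack has dimension
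\[ \chi(\g_{\ge2}K)-\chi(\g_{\ge0})
=\dim\cN-\tfrac12\operatorname{length}\operatorname{coker}(\g_{-1}\to\g_1K). \]
So the components $\Lambda$ correspond to the connected components of the stacks
of chains on which $\g_{-1}\to\g_1K$ is an isomorphism (see \cite[\S2.10]{BD} and
\cite{Bo}). For $n=4$ they are as follows.
\begin{itemize}
\item {\em Type $(4)$.} Four line bundles, joined by maps with $m_1,m_2,m_3$
zeros.
\item {\em Type $(3,1)$.} Line bundles $L,L'$, a rank two bundle $W$, and maps
$\varphi:L\to WK$, $\varphi':W\to L'K$ with $\varphi'\varphi\ne0$. Let $j$ be the
number of zeros of $\varphi'\varphi$, and put
\[ a:=\deg W-2\deg L'-\gamma,\qquad b:=2\deg L-\deg W-\gamma, \]
so that $a+b=6\gamma-2j$.
\item {\em Type $(2,2)$.} An injection $\varphi:V\to V'K$ of rank two bundles.
Let $j$ be the number of zeros of $\det\varphi$.
\item {\em Type $(2,1,1)$.} The map $E_{-1}\to E_1K$ must be an isomorphism, so
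this is the case $n=4$ of \eqref{eq:hook} below.
\item {\em Type $(1,1,1,1)$.} The zero section $\Phi=0$.
\end{itemize}
For any $n=k+2\ge4$, the components of {\bf constant type} $(k,1,1)$ are those
with chains
\begin{equation}\label{eq:hook}
E=K^k\oplus\dots\oplus K^2\oplus K\oplus W,\qquad \operatorname{rank}W=2,
\end{equation}
where $\Phi$ consists of the identity maps $K^{i+1}\to K^i\otimes K$. They are
indexed by $a:=\chi(W)\in\Z$.

\subsection{Very stable and wobbly components}\label{ssec:known}
Scaling $\Phi$ gives a circle action on the moduli space of stable Higgs bundles.
A fixed point is {\em very stable} if no other nilpotent Higgs bundle tends to it
as $\Phi$ is scaled to zero, and {\em wobbly} otherwise. Hausel and Hitchin
\cite{HH} showed that the component attached to a very stable point has
multiplicity equal to the product of the weights on the Hitchin base, divided by
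the product of the positive tangent weights. For the types $(n)$ and $(1^n)$ this
gives
\begin{equation}\label{eq:known}
\prod_{i=1}^{n-1}\binom ni^{m_i}\qquad\text{and}\qquad
\prod_{r=2}^n r^{(2r-1)\gamma}.
\end{equation}
The second number goes back to \cite{BNR}, and rank two is treated in \cite{Hi}.
The first can also be read off from Luan's multiplicities for Hilbert schemes of
non-reduced curves \cite{Lu}, with no stability hypothesis.

Many components of the intermediate types have no very stable point
\cite{HH,PN}. Bai and Fang \cite{BF} proved that in coprime rank and degree no
component is reduced, and described the multiplicities as wide open. Minets and
\v Zivanovi\'c \cite{MZ} solved the analogous problem for Hilbert schemes of
elliptic surfaces. Very recently, the components whose Jordan type is $(n-1,1)$
at every point of $X$ were computed in \cite[Theorem 1.2]{CCI}. In rank four this
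is type $(3,1)$ with $j=0$. It leaves type $(3,1)$ with $j>0$, and the types
$(2,2)$ and $(2,1,1)$, where the centralizer of $\Phi$ has a non-abelian
reductive part.

\subsection{Summary of main results}\label{ssec:summary}
Write $[s^i]$ for the coefficient of $s^i$ in an expansion at $s=0$.

\begin{Theorem}\label{thm:four}
Let $n=4$. A component of type $(3,1)$ has multiplicity
\[ 2^{8\gamma}6^j+2^{2\gamma+1}\big([s^{a-1}]+[s^{b-1}]\big)
\frac{(1+s)^{6\gamma}(4+2s)^j}{(1-s)(1-3s)}. \]
A component of type $(2,2)$ has multiplicity
\begin{multline*}
6^{5\gamma}4^j+2^{4\gamma+3j+2}\,[s^{2\gamma-1-j}]\,
\frac{(1-s+s^2)^g\,(1+s)^{8\gamma}}{(1-s)^{6\gamma+2j}(1-4s+s^2)(1-8s+3s^2)}\\
+\delta_{j,0}\,(-1)^{\deg V+\gamma}\,2^{3\gamma+1}\,[s^{2\gamma-1}]\,
\frac{(1+s)^{6\gamma}}{(1-s)^{2\gamma+1}(1-3s)}.
\end{multline*}
\end{Theorem}

For the second theorem, put $t=\tau+\tau^{-1}$ and
\begin{gather*}
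\Delta=1-ts+s^2,\qquad \Gamma=2n(1+s)^2+t(1+s^2)-4s,\\
\Pi=\big(n(1+s)^2-\Delta\big)\prod_{\pm}\big(1+2s+\tau^{\pm1}s(k+1+ks)\big).
\end{gather*}

\begin{Theorem}\label{thm:hook}
Let $n=k+2\ge4$. The component of constant type $(k,1,1)$ with $\chi(W)=a$ has
multiplicity
\begin{multline*}
\frac{n^{(2n-1)\gamma}}{(n-1)^{(2k-1)\gamma}}
\sum_{i=0}^{4k\gamma}\binom{4k\gamma}{i}k^{|i-a|}\\
+(-1)^\gamma(k-1)\,n^g\,\big[s^{(2k-1)\gamma-2}\,\tau^{a-2k\gamma}\big]\,
\frac{\Gamma^g\,\Delta^{(2n-2)\gamma}}{(1-s)^{2\gamma+1}(1+s)^{6\gamma-1}\,\Pi}.
\end{multline*}
\end{Theorem}

Together with \eqref{eq:known}, these formulae give the whole cycle $[\cN]$ in
rank four. We do not obtain all the multiplicities in rank five or more;
\S\ref{ssec:beyond} explains why.

\Ex Here are some values for $n=4$ and $g=2$.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Type & Invariants & Multiplicities\\ \hline
$(3,1)$ & $j=0$; $(a,b)=(3,3),\ (4,2)$ & $1088,\ 1920$\\
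$(3,1)$ & $j=1$; $(a,b)=(2,2),\ (3,1)$ & $2208,\ 3392$\\
$(2,2)$ & $j=0$; $\deg V$ even, odd & $9120,\ 9504$\\
$(2,2)$ & $j=1$; $j\ge2$ & $31616$;\ \ $7776\cdot4^j$\\
$(2,1,1)$ & $a=4,\ 5,\ 6$ & $415040,\ 550080,\ 1005728$\\ \hline
\end{tabular}
\end{center}
The value $1920$ also appears as an example in \cite{CCI}. The two terms of
Theorem \ref{thm:hook} need not be integers separately. For $a=4$ they are
$3702784/9$ and $32576/9$.
\medskip

In \S\ref{sec:lag} we write the multiplicity of a component of a Lagrangian cycle
as a ratio of weights plus a correction, which depends on a constructible
function $\nu$. In \S\ref{sec:nu} we evaluate $\nu$ at certain Higgs bundles of
type $(n)$. Some integration formulae are collected in \S\ref{sec:int}. The
theorems are proved in \S\ref{sec:appl}, where it turns out that no other values
of $\nu$ are needed.

\section{Multidegrees of Lagrangian cycles and normal cones}\label{sec:lag}

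No Higgs bundles appear in this section. Let $(\cP,o)$ be a germ of holomorphic
symplectic manifold, with an action of a torus $T$ that fixes $o$ and scales the
symplectic form with weight $\hbar$. Let $Z$ be a $T$-invariant Lagrangian cycle.
Its {\bf multidegree} $\mdeg Z$ is its equivariant class restricted to $o$, a
polynomial in the weights of $T$ \cite{MS}. It is unchanged by equivariant flat
degeneration, and for a complete intersection it is the product of the weights of
the equations.

\subsection{Recall: characteristic cycles}\label{ssec:cc}
Constructible functions on a manifold $U$ correspond to conic Lagrangian cycles
in $T^*U$ by $\CC(\Eu_S)=(-1)^{\dim S}[T^*_SU]$, where $\Eu_S$ is the local Euler
obstruction. If $U\subseteq\cP$ is a Lagrangian submanifold, the specialization
of $Z$ to its normal bundle $T^*U$ is such a cycle \cite{KS}. So it is
$\CC(\nu)$, where
\begin{equation}\label{eq:nu}
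\nu=\sum_C(-1)^{\dim\pi(C)}\operatorname{mult}(C)\,\Eu_{\pi(C)}.
\end{equation}
Here $C$ runs over the components of the normal cone to $Z\cap U$ in $Z$, and
$\pi$ is the projection to $U$. This is the same recipe as Behrend's \cite{Be}.

Our $U$ will be the fixed locus of an automorphism $\sigma$ of finite order, so
that $Z\cap U=Z^\sigma$. Then \eqref{eq:nu} no longer mentions $\cP$, and defines
a function $\nu_\sigma$ on $Z^\sigma$ for any equidimensional scheme $Z$ with
such an automorphism. This function is multiplicative in products, and equals
$(-1)^{\dim Z^\sigma}$ for smooth $Z$. Hence it pulls back along equivariant
smooth morphisms, up to the sign given by the relative dimension of the fixed
loci.

\begin{Lemma}\label{lem:split}
Let $H$ be a $T$-homogeneous function vanishing on the support of $Z$, with
$dH(o)\ne0$. There is an equivariant symplectic isomorphism
$\cP\cong\cP'\times\C^2$, in which $H$ is a coordinate on $\C^2$ and
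$Z=Z'\times\{H=0\}$. Several such functions can be {\bf split off} in turn if
their differentials are independent.
\end{Lemma}

\begin{proof}
Choose an invariant hypersurface transverse to the Hamiltonian flow of $H$, and
let $H^*$ be the flow time from it. The flows of $H$ and $H^*$ give the product
decomposition, with $\cP'=\{H=H^*=0\}$. A Lagrangian inside $\{H=0\}$ is
preserved by the flow of $H$, so $Z$ is a product. For the same reason the
differential of any other function vanishing on $Z$ has no $dH^*$ component. So
independent differentials stay independent on $\cP'$.
\end{proof}

The next lemma is a local form of \cite[Theorem 20]{We}.

\begin{Lemma}\label{lem:rot}
Suppose that $T$ is a circle preserving $U$, that $\hbar=0$, and that $o$ is an
isolated fixed point. Then $\mdeg Z=\nu(o)\prod(\text{weights of }T_oU)$.
\end{Lemma}

\begin{proof}
We may replace $Z$ by $\CC(\nu)$. Linearize the action on $U$ and choose a
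Hermitian norm invariant under the compact circle. By Kashiwara's local index
theorem \cite[\S9.5]{KS}, the graph of $d|u|^2$ meets $\CC(\nu)$ in the isolated
point $o$, with intersection number $\pm\nu(o)$, the sign depending only on
$\dim U$. This graph is invariant under the compact circle and projects
isomorphically to $U$. Equivariant localization gives the formula up to sign, and
the case $Z=U$ fixes the sign.
\end{proof}

\subsection{Two normal cones that coincide}\label{ssec:two}
Assume now that $T$ contains a circle for which $\hbar=1$ and the tangent weights
are $0,1,q,1-q$, for some rational number $q>1$. By the equivariant Darboux
theorem we can write
\[ \cP=F\times F^*\times Y\times Y^*, \]
with these four weights. It contains the Lagrangians
\[ \Lambda=F\times Y^*\qquad\text{and}\qquad U=F\times Y, \]
and the coordinates identify both normal bundles with $\cP$.

\begin{Lemma}\label{lem:two}
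The specializations of $Z$ along $\Lambda$ and along $U$ are the same cycle.
\end{Lemma}

\begin{proof}
A monomial of degrees $i,j,l$ in $F^*,Y,Y^*$ has weight $w=i+qj-(q-1)l$. Its
orders of vanishing along $\Lambda$ and $U$ are $i+j$ and $i+l$, and
\[ q(i+j)=w+(q-1)(i+l). \]
So a homogeneous function has the same initial form for both orders. The ideal of
a component of $Z$ is invariant, so each of its two initial ideals is generated
by the initial forms of its homogeneous elements.
\end{proof}

\subsection{The multiplicity as a specialization}
Assume further that $T$ fixes $F$ pointwise, and that
$Y=Y_1\oplus\dots\oplus Y_r$ is a sum of weight spaces with linearly independent
weights. For general $x\in F$ put $\nu_x:=(-1)^{\dim F}\nu(x,\cdot)$, a function
on $Y$ invariant under scaling each $Y_i$.

For $I\subseteq\{1,\dots,r\}$, restrict $\nu_x$ to the vectors whose nonzero
components are exactly those indexed by $I$. This gives a function on
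$\prod_{i\in I}\PP Y_i$. Let $c_I$ be its Chern--Schwartz--MacPherson (CSM)
class, let $h_i$ be the hyperplane classes, and define
\[ \rho(q_1,\dots,q_r):=\sum_I\int c_I\prod_{i\in I}\frac{-1}{q_i+h_i}. \]
The term $I=\emptyset$ is $\nu_x(0)$.

\begin{Proposition}\label{prop:spec}
The ratio $R:=\mdeg Z/\mdeg\Lambda$ equals $\rho(q_1,\dots,q_r)$, where
$q_i\hbar$ is the weight of $Y_i$. The multiplicity of $\Lambda$ in $Z$ is
$m=\rho(1,\dots,1)$.
\end{Proposition}

\begin{proof}
Specializing along $\Lambda$ changes neither the multidegree nor the multiplicity
of $\Lambda$. By Lemma \ref{lem:two} we may therefore take $Z=\CC(\nu)$.

The multidegree can be computed at a general point $x$ of the fixed locus $F$.
The part of $Z$ on which the $Y^*$ coordinates vanish is conic and isotropic, so
by Sard's theorem its $F^*$ coordinates vanish over $x$. Hence the fibre of $Z$
over $x$ projects finitely to $Y\times Y^*$. The image cycle is $\CC(\nu_x)$. The
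projection removes a factor $\hbar^{\dim F}$ from both multidegrees, so we may
assume that $F$ is a point.

The cycle $\CC(\nu_x)$ is invariant under a torus of rank $r+1$, for which
$\hbar$ and the weights of the $Y_i$ are independent. Its multidegree is the
homogenized equivariant CSM class of $\nu_x$ \cite[Theorem 1.1]{AMSS}, and so is
compatible with proper pushforward. For the constant function on a manifold with
tangent Chern roots $\tau$, this class is $\prod(\tau-\hbar)$. Set $\hbar=1$.

Now $\nu_x$ is a combination of functions of the following kind. Take a smooth
projective $B\to\prod_{i\in I}\PP Y_i$, and push forward to $Y$ the indicator
function of the locus in $\bigoplus_{i\in I}\cO_B(-h_i)$ where no coordinate
vanishes. Localizing to $B$, we find that its contribution to $R$ is
\[ \int_B\prod_\tau(\tau-1)\prod_{i\in I}\Big(\frac{q_i-h_i-1}{q_i-h_i}-1\Big)
=\int_Bc(TB)\prod_{i\in I}\frac{-1}{q_i+h_i}. \]
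So $R=\rho(q_1,\dots,q_r)$ for the larger torus, and in particular for $T$.

Finally, putting all $q_i=1$ restricts to the circle that fixes $Y^*$ pointwise.
A component of $\CC(\nu_x)$ other than $Y^*$ is conormal to a nonzero cone, and
misses a general vector of $Y^*$. A subvariety that misses a fixed vector has
multidegree zero \cite[\S3.2]{KZJ}. Only $m[Y^*]$ survives.
\end{proof}

In particular, when $r=1$ and $q=2$,
\begin{equation}\label{eq:corr}
m=R-\int_{\PP Y}\frac{c_{\{1\}}}{(1+h)(2+h)}.
\end{equation}

\Ex Let $Z=m[Y^*]+m'[Y]$ in $\C^2$, with $q=2$. Then $R=m-m'/2$. Away from the
origin $\nu=-m'$, so \eqref{eq:corr} restores the missing $m'/2$.

\section{The function $\nu$ at generically regular Higgs bundles}\label{sec:nu}

Let $\sigma$ multiply Higgs fields by a primitive $\ell$th root of unity. A
$\sigma$-fixed point of $\cN$ is a nilpotent Higgs bundle with a $\Z/\ell$-grading
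for which $\Phi$ has degree one. We consider those of type $(n)$ that have one of
the following forms near each $p\in X$. Here $z$ is a local coordinate,
$e_1,\dots,e_n$ is a homogeneous frame, and $\Phi e_n=0$.
\begin{enumerate}
\item[(a)] $\ell=2$, and $\Phi e_i=z^{m_i}e_{i+1}$.
\item[(b)] $\ell=n-1$, and $\Phi e_i=z^{m_i}e_{i+1}$ with $m_i=0$ for $1<i<n-1$.
\item[(c)] $\ell=2$, $n=4$, and $\Phi e_1=z^me_2+\alpha e_4$, $\Phi e_2=e_3$,
$\Phi e_3=ze_4$, with $\alpha\in\C^\times$.
\end{enumerate}
In cases (a) and (b), let $w_p$ be the dimension of the irreducible
representation of $SL_n$ of highest weight $\sum m_i\omega_i$. In case (c), let
\[ w_p=4\binom{m+3}3-2\binom{m+2}3=[s^m]\,\frac{4-2s}{(1-s)^4}. \]

\begin{Proposition}\label{prop:nu}
At such a point of a $\sigma$-equivariant smooth chart $Z\to\cN$, we have
$\nu_\sigma=(-1)^d\prod_pw_p$, where $d$ is the dimension of one of the
irreducible components of $Z^\sigma$ through the point.
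\end{Proposition}

\begin{proof}
By \S\ref{ssec:cc}, the statement does not depend on the chart and is compatible
with products.

{\em Reduction to Hilbert schemes.} This step is as in \cite{BF}. Let $C$ be the
curve $y^n=0$ in the total space of $K$. In a family of generically cyclic Higgs
fields, the characteristic polynomial is $y^n$ if and only if $\Phi^n=0$. So the
type $(n)$ locus of $\cN$ parametrizes the pure, generically invertible sheaves
$\cE$ on $C$, up to twisting.

At each of the finitely many points $p$ where $\cE$ is not invertible, choose a
graded ideal $I_p$ isomorphic to its stalk. After twisting by a very negative
line bundle on $X$, there is a graded embedding $\cE\subset\cO_C$ that
approximates these isomorphisms to high order, and so has image $I_p$ at $p$.
Since $C$ is Gorenstein, the twisting also gives
$\operatorname{Ext}^1(\cE,\cO_C)=0$. Thus $\Hilb(C)\to\cN$ is smooth at this
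ideal \cite{AK}. Locally $\Hilb(C)$ is a product over the points of the support,
and principal ideals contribute smooth factors. It remains to prove the statement
for $Z=\Hilb(C)$ at each $I_p$.

{\em Monomial ideals.} In cases (a) and (b) we can take
$e_i=z^{m_i+\dots+m_{n-1}}y^{i-1}$. This is the monomial ideal of the Young
diagram of $\sum m_i\omega_i$. Inside $\cP=\Hilb(\C^2)$, the scheme $Z$ is a
Lagrangian complete intersection. It has one equation for each box $z^iy^j$,
namely the coefficient of that monomial in $y^n$.

Each box also gives two tangent directions \cite{Na}. Under the scaling of $y$,
a box with leg length $l$ gives the weights $-l$ and $l+1$, and the equation has
weight $n-j$. Under the symplectic circle $(z,y)\mapsto(t^{-1}z,ty)$, the same
two directions have weights minus and plus the hook length, and the equation has
weight $n+i-j$.

In case (a), exactly one direction of each pair is fixed by $\sigma$, so
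$\cP^\sigma$ is Lagrangian. In case (b), put $b=m_{n-1}$. For $i<b$ and
$2\le j\le n-2$, there is a first order deformation that adds
$\varepsilon z^iy^{j-1}$ to the generator $y^{n-1}$ and fixes the other
generators. These deformations show that the equations of the boxes $z^iy^j$
with $j\ge2$ have independent differentials. Splitting them off removes all the
pairs with $1\le l\le n-3$. The remaining weights are $0,1$ and $2-n,n-1$, so
again exactly one direction of each pair is fixed.

In both cases Lemma \ref{lem:rot} gives
\[ \nu_\sigma=(-1)^d\prod_{\text{boxes}}\frac{n+i-j}{\text{hook length}}
=(-1)^dw_p \]
by the hook content formula. Here $d$ counts the fixed directions of $y$-weight
$\le0$. The submanifold of all $y$-weights $\le0$ lies in $Z$. It is the whole
support of $Z$ near the ideals obtained by separating the columns of the diagram,
since an ideal of $\cO_C$ close to $(z,y^i)$ contains $y^i$. So $d$ is the
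dimension of a component of $Z^\sigma$.

{\em Case} (c). For $m=0$ a change of frame gives case (a), so let $m\ge1$. We
can take
\[ I_\alpha=(z^{m+1}+\alpha y^2,\ zy,\ y^3), \]
and by scaling we may assume that $\alpha$ is small. Split off the equation of
$y$-weight $2$ at the monomial ideal $I_0$. We are then in the situation of
\S\ref{ssec:two}, with $q=3$, $\dim F=m+1$ and $\dim Y=1$. The line $Y^*$
consists of the $I_\alpha$, and the line $Y$ of the ideals
\[ J_\beta=(z^{m+1},\ zy,\ y^3-\beta z^m). \]
Moreover $F\times Y^*$ and $F\times Y$ are the fixed loci for $\ell=2$ and
$\ell=3$. Write $\nu_2$ and $\nu_3$ for the corresponding functions.

By scaling invariance, $\nu_2=A\boxtimes1+B\boxtimes\delta_0$ for some functions
$A,B$ on $F$. Lemma \ref{lem:two} says that $\CC(\nu_2)=\CC(\nu_3)$, which means
$\nu_3=-A\boxtimes\delta_0-B\boxtimes1$. Hence
\[ \nu_2(I_\alpha)=\nu_2(I_0)+\nu_3(J_\beta)\qquad(\alpha,\beta\ne0). \]
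For $\ell=2$ the fixed locus in $Z$ is $F\times Y^*$, of dimension $m+2$. So case
(a) gives $\nu_2(I_0)=(-1)^m\big(4\binom{m+3}3-\binom{m+2}3\big)$.

For $\ell=3$ there is only one invariant equation. It does not vanish identically
on $F\times Y$, as one sees by separating the columns. So the fixed locus in $Z$
has pure dimension $m+1$. In $\cO_C$ we have
$z^{m-1}J_\beta=(y^3-\beta z^m)\,(z^{m-1},y)$, so $J_\beta\cong(z^{m-1},y)$ as
graded modules. Case (b) now gives $\nu_3(J_\beta)=(-1)^{m+1}\binom{m+2}3$, and
adding the two values finishes the proof.
\end{proof}

\section{Interlude: integrals over symmetric powers}\label{sec:int}

This section is a convenient repackaging of Macdonald's formulae \cite{Ma}.

Let $J$ be the Jacobian, with theta class $\theta$. Use a base point of $X$ to
define Abel--Jacobi maps $\mathsf a$. For $e\in\Z^r$, the class in $H_2(J^r)$ of
the curve $p\mapsto(e_i\,\mathsf a(p))_i$ depends linearly on the matrix $ee^T$.
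Extend this linearly to all symmetric matrices $B$, and let $G(B)$ be the
exponential of the resulting class for the Pontryagin product $*$. Then:
\begin{itemize}
\item $G(B)*G(B')=G(B+B')$;
\item a homomorphism $M:J^r\to J^{r'}$, given by an integer matrix, takes $G(B)$
to $G(MBM^T)$;
\item the coefficient of $[J^r]$ in $G(B)$ is $(\det B)^g$, as one sees in a
symplectic basis of $H_1(X)$;
\item for $r=1$, Poincar\'e's formula reads $G(B)=B^ge^{\theta/B}$.
\end{itemize}

A series $f=\sum f_ms^m$ in $s_1,\dots,s_r$ with $f_0=1$ defines a {\bf
multiplicative function} on each $\prod_i\Sym^{m_i}X$, by
\[ \tilde f(D_1,\dots,D_r)=\prod_pf_{(\ord_pD_1,\dots,\ord_pD_r)}. \]
Let $\eta_i$ be the class of the locus where $D_i$ contains the base point, and
put $\partial_i=s_i\,\partial/\partial s_i$.

For a general rank two bundle $V$, let $\Quot_\delta$ be the variety of
invertible subsheaves $L\subset V$ with $\deg V-2\deg L-\gamma=\delta$. It is
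smooth of dimension $\delta$, by generic smoothness. Let $\eta$ be minus the
first Chern class of the universal $L$ at the base point, and let
$\mathsf a$ record $L$.

\begin{Lemma}\label{lem:int}
For any power series $\psi$,
\begin{align*}
\sum_ms^m\,\mathsf a_*\big(\psi(\eta_1,\dots,\eta_r)\,c_{SM}(\tilde f)\big)
&=f^{-2\gamma}\,\psi(\partial_1\log f,\dots,\partial_r\log f)\,
G(\partial_i\partial_j\log f),\\
\sum_\delta s^\delta\,\mathsf a_*\big(\psi(\eta)\,c(T\Quot_\delta)\big)
&=2^g(1-s)^{2\gamma}\,\psi\Big(\frac s{1-s}\Big)\,G\Big(\frac s{2(1-s)^2}\Big).
\end{align*}
\end{Lemma}

\begin{proof}
Both $\Sym^mX$ and $\Quot_\delta$ parametrize invertible subsheaves $L$ of a
bundle $V$, of rank $\varrho=1$ or $2$. Each is the projectivized kernel, of the
expected dimension, of the complex $R\Gamma(L^{-1}V)$ on $J$. This complex has
Chern character $\chi-\varrho\theta$, with $\chi=m-\gamma$ or $\delta-\gamma$. So
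$c(T)=(1+\eta)^\chi e^{-\varrho\theta/(1+\eta)}$, and
\[ \mathsf a_*\big(\psi(\eta)c(T)\big)=\operatorname*{Res}_{w=0}\,\psi(w)
\Big(\frac{1+w}w\Big)^{\chi}e^{\varrho\theta/(w(1+w))}\,dw. \]
Substituting $w=s/(1-s)$ gives the second formula, and the first one for
$f=1/(1-s)$.

Pushing forward along $D\mapsto(e_1D,\dots,e_rD)$ gives the first formula for
$f=1/(1-cs^e)$. Every $f$ is a possibly infinite product of such series. For
exponential $\psi$, both sides take products of series to Pontryagin products,
the left side by addition of divisors. The lemma follows.
\end{proof}

We will integrate over fibres of maps from products of these varieties to a power
of $J$. A smooth fibre of the expected dimension has trivial normal bundle. So
the integral is the coefficient of the fundamental class in the pushforward,
which means replacing $G(B)$ by $\det(MBM^T)^g$.

The fibres we need are of this kind, including those in the products of symmetric
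powers that represent $\tilde f$. Indeed the stack of pairs $L\subset V$ is smooth
over the space of pairs $(L,\det V)$. Its fibre products with smooth varieties
are therefore smooth, and so are their fibres over a general $V$.

\section{Application to the global nilpotent cone}\label{sec:appl}

\subsection{The local model}\label{ssec:model}
Fix a component from Theorem \ref{thm:four} or \ref{thm:hook}, and a general chain
$(E,\Phi)$ in it. Scaling $\Phi$, combined with the grading of $E$, gives a circle
that fixes this point and has $\hbar=1$. Let $T$ be this circle, enlarged in the
case \eqref{eq:hook} by the scalars acting on $W$.

The deformation complex is the sum of the complexes $\g_i\to\g_{i+2}K$, of weights
$-i/2$. For $i\ge0$ they are generically surjective, and for $i=-1$ acyclic. For
$i=-2r\le-2$ they are injective, and we call the cokernel $\cC_r$. Thus
$\bigoplus H^0(\cC_r)$ is the positive part of the tangent space, and
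$\bigoplus H^1(\cC_r)$ is the obstruction space.

Trivializing bundles along a large divisor gives a $T$-equivariant smooth chart of
$\Bun_{PGL_n}$. In its cotangent bundle, $\cN$ pulls back to a Lagrangian complete
intersection, cut out by a moment map and the Hitchin map. Split off a maximal set
of these equations with independent differentials, and call the result
$(\cP,Z)$. The remaining equations have positive weight, so $Z$ contains the
submanifold $\Lambda$ of weights $\le0$. Its points are filtered Higgs bundles
whose associated graded is a nearby chain, so it is a branch of our component.
With $\hbar=1$,
\[ R=\prod_{r=2}^nr^{(2r-1)\gamma}\Big/
\prod_{\cC}(\text{weight of }\cC)^{\chi(\cC)}, \]
where $\cC$ runs over the $T$-weight summands of $\bigoplus\cC_r$.

The part $Y$ of $T_o\cP$ of weight $>1$ is the kernel of the differential of the
Hitchin map on $\bigoplus_{r>1}H^0(\cC_r)$. We list it case by case.
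\begin{itemize}
\item {\em Type $(3,1)$.} Here
$\cC_2=\big(\Hom(L',W)K\oplus\Hom(W,L)K\big)/\Hom(L',L)$ and
$\cC_3=\Hom(L',L)K$, of Euler characteristics $9\gamma-j$ and $5\gamma-j$. The
differential is injective on $H^0(\cC_3)$, being multiplication by
$\varphi'\varphi$. So $Y\subseteq H^0(\cC_2)$ and $R=2^{8\gamma}6^j$.
\item {\em Type $(2,2)$.} Here $\cC_2=\Hom(V',V)K$, of Euler characteristic
$12\gamma-2j$. So $Y=\{\xi\in H^0(\cC_2):\operatorname{tr}(\xi\varphi)=0\}$ and
$R=6^{5\gamma}4^j$.
\item {\em Constant type $(k,1,1)$.} The summands of weight $>1$ are
$K^2,\dots,K^k$, on which the differential is injective, and $W$, $W^*K^{k+1}$.
So $Y=H^0(W)\oplus H^0(W^*K^{k+1})$. The weights of these two spaces are $q$ and
$n-1-q$, where $q$ is a free parameter, equal to $(n-1)/2$ on the original circle.
Thus
\begin{equation}\label{eq:Rhook}
R(q)=\frac{(n-1)^{(2k+1)\gamma}\,n^{(2n-1)\gamma}}{q^a\,(n-1-q)^{4k\gamma-a}}.
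\end{equation}
\end{itemize}
Proposition \ref{prop:spec} applies in all three cases. Moreover $U=F\times Y$ is
the fixed locus of an element $\sigma\in T$, of order $\ell=2$, $2$ and $n-1$
respectively.

Consider the $\sigma$-fixed Higgs bundles that flow to a given chain under the
circle. They are obtained from it by adding an invariant section of
$\bigoplus\cC_r$ to $\Phi$. Those with $\operatorname{tr}\Phi^2=0$ form a vector
bundle with fibre $Y$ over a dense open set of chains. The corresponding locus of
$\cP$ lies in $U$ and has the same dimension, so it is all of $U$. This
identifies $\{x\}\times Y$ with the space $Y$ listed above for the general chain
$x$. The identification is linear because it is $T$-equivariant.

So $\nu_x$ is supported on the nilpotent elements of $Y$. Where this locus has pure
dimension $d$ and Proposition \ref{prop:nu} applies, we have
$\nu_x=(-1)^d\prod_pw_p$.

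\subsection{Type $(3,1)$}
Local deformations of a chain at finitely many points extend to global ones,
since $H^2$ vanishes on a curve. So for a general chain the zeros of
$\varphi'\varphi$ are simple, and neither $\varphi$ nor $\varphi'$ vanishes.

Represent an element of $Y$ locally by $u:L'\to WK$ and $v:W\to LK$. Up to sign,
the coefficients of the characteristic polynomial are $\varphi'u+v\varphi$, which
vanishes on $Y$, and $(\varphi\wedge u)(v\wedge\varphi')$. So the nilpotent locus
is the union of the spaces of sections of the line bundles
\[ \Hom(L',\ker\varphi')K\qquad\text{and}\qquad
\Hom(W/\varphi(LK^{-1}),L)K. \]
These spaces meet only in $0$, and the line bundles have degrees $a+\gamma$ and
$b+\gamma$. Each is general in its Picard variety, because away from the zeros
$\ker\varphi'$ is a direct summand of the chain and can be twisted by any divisor
of degree zero. So the two spaces have dimensions $\max(a,0)$ and $\max(b,0)$.
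Duality exchanges them, and we treat the second.

For $v\ne0$, the Higgs bundle has the form (c) at the $j$ zeros of
$\varphi'\varphi$, with $m=\ord_pv$. Elsewhere it has the form (a), with weight
$m\omega_1$. So $(-1)^b\nu_x$ is the multiplicative function of $f=(1-s)^{-4}$,
with an extra factor $4-2s$ in the local series at $j$ points. A factor $s$ at a
point just adds that point to the divisor. By Lemma \ref{lem:int}, with
$h=4s/(1-s)$, the contribution to $m-R$ in \eqref{eq:corr} is
\begin{multline*}
-(-1)^b\,[s^{b+\gamma}]\,
\frac{(4-2s)^j(1-s)^{8\gamma}(\partial h)^g}{(1+h)(2+h)}\\
=(-1)^{b-1}\,2^{2\gamma+1}\,[s^{b-1}]\,
\frac{(4-2s)^j(1-s)^{6\gamma}}{(1+s)(1+3s)}.
\end{multline*}
Replacing $s$ by $-s$ gives the first formula of Theorem \ref{thm:four}.

\subsection{Type $(2,2)$}
For a general chain, $\det\varphi$ has simple zeros $p_1,\dots,p_j$, at which
$\varphi$ has kernel lines $\kappa_i\subset V_{p_i}$. The map
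$\xi\mapsto Q=\xi\varphi$ identifies $Y$ with the space of traceless
$Q\in H^0(\End(V)K^2)$ that kill every $\kappa_i$. The Higgs field is nilpotent
exactly when $Q$ is.

{\em The values of $\nu$.} Let $Q\ne0$ be nilpotent, with kernel subbundle $N$.
Choose local frames $e_1,e_3$ of $V$ and $e_2,e_4$ of $V'$, such that $e_3$ spans
$N$ and $e_4$ spans $\ker\xi$. After rescaling,
\[ \Phi e_1=z^{m_1}e_2+\alpha(z)e_4,\qquad \Phi e_2=z^{m_2}e_3,\qquad
\Phi e_3=z^{m_3}e_4. \]
Since $m_1+m_3=\ord_p\det\varphi\le1$, a change of frame removes $\alpha$, and we
are in case (a). Also $\ord_pQ=m_1+m_2$, and $m_3=1$ exactly when $p=p_i$ and
$N_p=\kappa_i$. By Weyl's dimension formula, the series $\sum w_ps^{\ord_pQ}$ is
\begin{equation}\label{eq:local}
\frac{1-s^2}{(1-s)^6}\ \ \text{if }p\notin\{p_i\},\qquad
\frac4{(1-s)^5}\ \ \text{if }N_{p_i}=\kappa_i,\qquad
\frac{4s}{(1-s)^5}\ \ \text{if }N_{p_i}\ne\kappa_i.
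\end{equation}

{\em A parametrization.} For $I\subseteq\{1,\dots,j\}$, let $V_I\subseteq V$ be
the subsheaf of sections with value in $\kappa_i$ at $p_i$ for all $i\in I$.
Consider the projective varieties of pairs
\[ l:L\hookrightarrow V_I,\qquad
\beta\in\PP H^0\Big(L^2(\det V)^{-1}K^2\big(-\textstyle\sum_{i\notin I}p_i\big)\Big). \]
They are fibres of maps $\Quot_\delta\times\Sym^mX\to J$ with $M=(-2,1)$, where
\[ \delta+m=3\gamma-j,\qquad \delta+|I|\equiv\deg V+\gamma\pmod2. \]
The maps $(l,\beta)\mapsto Q=\beta\,l\otimes(l\wedge\cdot)$ to $\PP Y$ are finite,
they cover the nilpotent locus, and they pull $h$ back to $2\eta+\eta_1$. So the
nonzero nilpotent elements of $Y$ form a variety of pure dimension $2\gamma-j$.

Give each pair the weight $\tilde f(\operatorname{div}\beta)$, where
\[ f=\frac{(1+s)^2}{(1-s)^4}, \]
with an extra factor $4/(1+s)^2$ in the local series at each $p_i$. We claim that
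the total pushforward to $\PP Y$ is $(-1)^j\nu_x$. This can be checked one point
of $X$ at a time. Summing over the order of vanishing of $l$ gives $f/(1-s^2)$,
the first series in \eqref{eq:local}. At $p_i$ we must also sum over the choices
$i\in I$ and $i\notin I$. They contribute $1+s$ if $N_{p_i}=\kappa_i$, and $s^2+s$
otherwise. With the extra factor, this gives the other two series.

{\em The integral.} Use $s_0$ for the variable of $\Quot_\delta$, and put
\[ h=\frac{2s_0}{1-s_0}+\frac{4s}{1-s}+\frac{2s}{1+s},\qquad
\partial=s_0\frac\partial{\partial s_0}+s\frac\partial{\partial s}. \]
By Lemma \ref{lem:int}, summed over $I$, the integral in \eqref{eq:corr} is
$(-1)^j$ times the sum of the coefficients of $s_0^is^{3\gamma-i}$, for
$i\equiv\deg V+\gamma\pmod 2$, in
\[ \frac{2^g(1-s_0)^{2\gamma}f(s)^{-2\gamma}(\partial h)^g}{(1+h)(2+h)}
\left(\frac{4(s_0+s)}{(1+s)^2}\right)^j. \]
We extract it by averaging over $s_0=\pm s$, with the sign $(-1)^{\deg V+\gamma}$
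for $s_0=-s$. For $s_0=s$,
\[ \partial h=\frac{8s(1+s+s^2)}{(1-s^2)^2},\qquad
(1+h)(2+h)=\frac{2(1+8s+3s^2)(1+4s+s^2)}{(1-s^2)^2}. \]
For $s_0=-s$ the expression vanishes unless $j=0$, and $h=4s/(1-s)$. Substituting,
and replacing $s$ by $-s$, we obtain the two correction terms in the second
formula of Theorem \ref{thm:four}. This completes its proof. \qed

\subsection{Constant type $(k,1,1)$}
The Higgs field attached to $(u,v)\in H^0(W)\oplus H^0(W^*K^{k+1})$ has
characteristic polynomial $y^n-v(u)\,y$. So it is nilpotent when $v(u)=0$. It has
type $(n)$ only if $u$ and $v$ are both nonzero, and Proposition \ref{prop:nu}
says nothing about $c_\emptyset$, $c_{\{1\}}$ or $c_{\{2\}}$. We eliminate these
using the free parameter $q$.

{\em Partial fractions.} Let $\phi(q)$ be a rational function, regular at
infinity, with poles only at $0$ and $n-1$. Let $\phi_0$ and $\phi_{n-1}$ be its
polar parts, and put
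\[ \mathcal L(\phi)=\phi(\infty)+\phi_0(1)+\phi_{n-1}(n-2). \]
We apply $\mathcal L$ to the identity $R(q)=\rho(q,n-1-q)$. Each term of $\rho$
with $|I|\le1$ goes to its value at $(1,1)$. For the last term,
\[ \mathcal L\Big(\frac1{(q+h_1)(n-1-q+h_2)}\Big)
=\frac{2+h_1+h_2}{(1+h_1)(1+h_2)(n-1+h_1+h_2)}. \]
Comparing with $m=\rho(1,1)$ gives
\begin{equation}\label{eq:hookcorr}
m=\mathcal L(R)+(k-1)\int\frac{c_{\{1,2\}}}{(1+h_1)(1+h_2)(n-1+h_1+h_2)}.
\end{equation}
By the binomial theorem,
\[ \frac{(n-1)^{4k\gamma}}{q^a(n-1-q)^{4k\gamma-a}}
=\sum_i\binom{4k\gamma}i\Big(\frac q{n-1-q}\Big)^{i-a}. \]
Each power on the right has at most one pole, and $\mathcal L$ takes it to
$k^{|i-a|}$. So by \eqref{eq:Rhook}, $\mathcal L(R)$ is the first term in Theorem
\ref{thm:hook}.

{\em The values of $\nu$.} If $u,v\ne0$ and $v(u)=0$, we are in case (b), with
$m_1=\ord_pv$ and $m_{n-1}=\ord_pu$. The local series is
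\[ \sum w_p\,s_1^{\ord_pu}s_2^{\ord_pv}=\frac{1-s_1s_2}{(1-s_1)^n(1-s_2)^n}. \]

{\em A parametrization.} Write $u=u'l$ and $v=v'(l\wedge\cdot)$, where
\[ l:L\hookrightarrow W,\qquad u'\in\PP H^0(L),\qquad
v'\in\PP H^0\big(L(\det W)^{-1}K^{k+1}\big). \]
These triples form fibres of maps
$\Quot_\delta\times\Sym^{d_1}X\times\Sym^{d_2}X\to J^2$ with
$M=\left(\begin{smallmatrix}-1&1&0\\-1&0&1\end{smallmatrix}\right)$. As $\deg L$
varies, $(\delta,d_1,d_2)$ runs over the solutions of
\begin{equation}\label{eq:degs}
\delta+d_1+d_2=(2k+1)\gamma,\qquad d_1-d_2=a-2k\gamma.
\end{equation}
The maps to $\PP Y_1\times\PP Y_2$ are finite and pull $h_i$ back to
$\eta+\eta_i$. So the nilpotent locus with $u,v\ne0$ has pure dimension
$(2k-1)\gamma$. Summing over the order of vanishing of $l$ divides a local series
by $1-s_1s_2$. Hence on this locus $(-1)^\gamma\nu_x$ is the pushforward of
$\tilde f$, where
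\[ f=\frac{(1-s_1s_2)^2}{(1-s_1)^n(1-s_2)^n}. \]

{\em The integral.} To sum over the solutions of \eqref{eq:degs}, give
$\Quot_\delta$ the variable $s$, set $s_1=s\tau$ and $s_2=s/\tau$, and take the
coefficient of $s^{(2k+1)\gamma}\tau^{a-2k\gamma}$. Then
$(1-s_1)(1-s_2)=\Delta$, and Lemma \ref{lem:int} prescribes the substitutions
\[ h_i=\frac{ns_i}{1-s_i}+\frac s{1+s},\qquad
(MBM^T)_{ii'}=\delta_{ii'}\frac{ns_i}{(1-s_i)^2}+\frac s{2(1+s)^2}. \]
It follows that
\begin{gather*}
2\det(MBM^T)=\frac{ns^2\,\Gamma}{\Delta^2(1+s)^2},\qquad
(1-s)^{2\gamma}f^{-2\gamma}=\frac{\Delta^{2n\gamma}}{(1-s)^{2\gamma}(1+s)^{4\gamma}},\\
(1+h_1)(1+h_2)(n-1+h_1+h_2)=\frac{(1-s)\,\Pi}{\Delta^2(1+s)^3}.
\end{gather*}
The generating series for the integral in \eqref{eq:hookcorr} is $(-1)^\gamma$
times the $g$th power of the first expression, times the second, divided by the
third. This gives the second term in Theorem \ref{thm:hook}, and completes its
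proof. \qed

\subsection{Beyond rank four}\label{ssec:beyond}
The argument used two features of these components. The space $Y$ has a single
weight under the circle, so Lemma \ref{lem:two} applies. And every value of $\nu$
that the torus does not eliminate is taken at a Higgs bundle of type $(n)$, where
the singularities of $\cN$ are local on $X$. In rank five the first feature fails
for type $(3,2)$, and the second for type $(2,1,1,1)$. We do not know the
multiplicities in those cases.

\end{document}
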